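\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{Tr}\,}

\title{\bf Exact WKB for Pure ${\cal N}=2$ $SU(N)$ Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract:}
We compute the Floquet monodromy of the quantum Seiberg-Witten curve of pure $SU(N)$ gauge theory, a differential equation of order $N$, from its quantum periods. In explicit chambers labelled by Motzkin paths, we prove that the periods are Borel summable and that the characteristic polynomial of the monodromy is the spectral polynomial of an open relativistic Toda chain in the Voros multipliers. For every $N$, the result applies to all smooth curves with real branch points, in a range of summation directions, and to the origin of the Coulomb branch, in all but $2N$ directions. We then show that the moduli, as functions of the exact Floquet exponents, are convergent transseries with Borel summable coefficients. For $N=2$, the first result is the trace formula of Kashani-Poor and Troost, and the second answers the resummation question they left open. The proofs use no Stokes graphs.

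\tableofcontents

\section{Introduction}

Instanton counting \cite{Nek} gives the partition function of an ${\cal N}=2$ gauge theory as a series in the dynamical scale, with coefficients exact in the deformation parameters $\epsilon_1,\epsilon_2$. Topological string theory expands the same object in the $\epsilon_i$, and that expansion diverges. Exponentially small terms are needed to reconcile the two. In the limit $\epsilon_2\to0$ \cite{NS}, finding them becomes a monodromy problem for an ordinary differential equation.

Kashani-Poor and Troost \cite{KPT} studied this problem for pure $SU(2)$ theory, where the equation is Mathieu's. Assuming Borel summability of the WKB solutions, they used its Stokes graphs to derive
\be\label{kpt}
\tr M_A=2\cosh\frac a\epsilon+e^{-\frac1\epsilon((2n+1)a+2a_D)}\,.
\ee
Here $a,a_D$ are resummed periods and $n$ labels the sector of summation. They solved this relation formally for the modulus $u$ and obtained the first exponential correction to the free energy. Whether the transseries for $u$ can be resummed was left open.

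We extend both results to $SU(N)$ and prove the summability that they require. In the simplest chambers, our formula states that $\det(z-M_A)$ is the last term $p_N$ of the recursion
\be\label{flat}
p_{k+1}=(z-Z_{k+1})\,p_k-zZ_k\xi_k\,p_{k-1}\,,\qquad p_0=1\,,\quad p_1=z-Z_1\,.
\ee
The $Z_j$ are the Voros multipliers of the $A$-cycles and the $\xi_k$ are those of $N-1$ dyons. The general statement is (\ref{main}). Its inversion is the convergent transseries (\ref{trans}).

Stokes lines of higher order equations intersect and generate new lines, so we take a different route. We construct the Borel sums directly, as Toeplitz determinants of connection data. An elementary WKB estimate gives their asymptotics in one narrow sector. An algebraic identity transfers the asymptotics to the opposite sector, and complex analysis then yields summability. The same identity carries the result to strong coupling, where the WKB estimate is not available.

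For second order equations, summability and the cluster interpretation of Voros multipliers are treated in \cite{IN,All,Nik}, the Mathieu case is studied further in \cite{GGM}, and transseries solutions of quantization conditions are developed in \cite{DDP,GM,SV}. At higher order, Nemes \cite{Nem} proves summability of formal solutions in certain domains. The identification of resummed periods with spectral network coordinates is a conjecture of Hollands and Neitzke \cite{HN}, which Yan \cite{Yan} tested numerically for pure $SU(3)$. Williams \cite{Wil} showed that holonomy traces in such coordinates are relativistic Toda Hamiltonians (see also \cite{CDZ}). The form of (\ref{flat}) is therefore expected. Our contribution is the proof, for all $N$, that it holds for the Borel sums of the WKB series. Peng and Shu \cite{PS} recently used Toeplitz determinants of connection coefficients to derive TBA equations for this theory, with the moduli held fixed in units of $\epsilon_1$.

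Several of our tools are known. The solutions of the Baxter equation go back to Gutzwiller \cite{Gut} and are related to the free energy in \cite{KoT,BRT}. The algebra is that of $Q$-systems, Motzkin paths and Coxeter-Toda lattices \cite{DFK,GSV,GT}, of which we derive what we need. The idea of deducing Borel plane properties from analytic gluing maps appears in \cite{KS}.

Section \ref{sec2} introduces the periods and the chambers. Section \ref{sec3} proves the monodromy formula and applies it at weak and strong coupling. Section \ref{sec4} inverts it, and section \ref{sec5} lists what remains open. Two appendices contain the WKB estimate and a matrix identity.

\section{Pure $SU(N)$ SYM and its Quantum Curve}\label{sec2}

\subsection{The Seiberg-Witten curve and its quantization}

Let $N\ge2$ and set the dynamical scale $\Lambda$ to one. The Seiberg-Witten curve is
\be
\Sigma:\quad y+y^{-1}=P(x)=x^N+u_2x^{N-2}+\dots+u_N\,,
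\ee
with differential $x\,d\log y$. It is smooth when the roots of $P^2-4$, the branch points, are simple. We call $|y|>1$ the first sheet. With $\hbar=\epsilon_1$, the quantum curve is
\be\label{ode}
P(-i\hbar\partial_q)\,\psi=2\cos q\;\psi\,,
\ee
and its Fourier transform is the Baxter equation
\be\label{bax}
Q(x+\hbar)+Q(x-\hbar)=P(x)\,Q(x)\,.
\ee
For $N=2$, the shift $q\to q+\pi$ turns (\ref{ode}) into the Mathieu equation of \cite{KPT}, with $\epsilon=\hbar/\sqrt2$ and $u=-u_2/2$.

Let $M_A$ be the monodromy of (\ref{ode}) under $q\to q+2\pi$, and write
\be
\chi(z)=\det(z-M_A)=\prod_{j=1}^N(z-z_j)\,,\qquad z_j=e^{2\pi i\sigma_j/\hbar}\,.
\ee
In the gauge theory dictionary \cite{NS,KoT,BRT}, the $\sigma_j$ are the Coulomb parameters. After restoring $\Lambda$ by $\cos q\to\Lambda^N\cos q$, the free energy obeys
\be\label{matone}
\Lambda^{2N}\frac{\partial{\cal F}}{\partial\Lambda^{2N}}\Big|_\sigma=u_2\,.
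\ee
As in \cite{KPT}, we use this relation to define the $\Lambda$-dependence of ${\cal F}$.

\subsection{The quantum periods}

Equation (\ref{bax}) has the formal solutions $\varphi(x,\pm\hbar)$, where
\be\label{phi}
\varphi(x,\hbar)=\frac{\exp\frac1\hbar\big(x\log y-\int^x\lambda(\hbar)\big)}{(y-y^{-1})^{1/2}}\,,\qquad
\lambda(\hbar)=x\,d\log y+\sum_{m\ge2}\hbar^m\lambda_m\,.
\ee
The $\lambda_m$ are determined recursively, and each step divides by $y-y^{-1}$. They are meromorphic on $\Sigma$, have poles only at the branch points, and are $O(x^{-m})\,dx$ at infinity. At infinity on the first sheet, we normalize by $\int^x\lambda=Nx+o(1)$ and $(y-y^{-1})^{1/2}\sim e^{\frac12\log y}$.

We need two identities. Since (\ref{bax}) is even in $\hbar$, the involution $\iota:y\mapsto y^{-1}$ satisfies
\be\label{iota}
\iota^*\lambda(\hbar)=-\lambda(-\hbar)\,.
\ee
With both solutions taken on the same branch, we also have
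\be\label{cas}
\varphi(x,-\hbar)\varphi(x+\hbar,\hbar)-\varphi(x+\hbar,-\hbar)\varphi(x,\hbar)=1\,.
\ee
Indeed, the left side is a power series in $\hbar$ invariant under $x\to x+\hbar$. It is therefore constant in $x$, and it tends to one at infinity. By (\ref{cas}), the part of $\lambda$ odd in $\hbar$ is exact. By (\ref{iota}), the even part has no residues at the branch points.

The quantum periods are $\Pi_\gamma=\int_\gamma\lambda=\Pi^{(0)}_\gamma+O(\hbar^2)$. For closed cycles, they agree with the WKB periods of (\ref{ode}) used in \cite{KPT,MM}, because formal stationary phase maps $\varphi$ to a WKB solution of (\ref{ode}) and commutes with analytic continuation. When $\Pi_\gamma$ is Borel summable along the ray of argument $\theta$, we write $X_\gamma=\exp({\cal S}_\theta\Pi_\gamma/\hbar)$ for the Voros multiplier.

\subsection{Cycles and chambers}

To a direction $\theta$ we attach the \emph{test ray}
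\be\label{ray}
\hbar=-ire^{i\theta}\,,\qquad r>0\,,
\ee
which bounds the half-plane of Borel summation. We draw the $x$-plane with this ray pointing to the right, so that the height of $x$ is $\re(e^{-i\theta}x)$.

We call $(u,\theta)$ \emph{transversal} if two conditions hold. First, $P$ has no critical value in $[-2,2]$, so that $P^{-1}([-2,2])$ consists of $N$ disjoint arcs. Second, the height is injective on the union of the arcs and has non-zero derivative along each. We label the arcs $I_1,\dots,I_N$ from bottom to top.

At such a point, let $A_j$ encircle $I_j$ counterclockwise on the first sheet. Then
\be\label{aj}
\Pi^{(0)}_{A_j}=2\pi i\,a_j\,,\qquad a_j=\frac1\pi\int_0^\pi x_j(q)\,dq\,,
\ee
where $x_j(q)\in I_j$ solves $P=2\cos q$. The height of $a_j$ thus lies strictly between the heights of the ends of $I_j$. There is no residue at infinity, so $\sum_j\Pi_{A_j}=0$.

The \emph{right} and \emph{left} branches of $\log y$ and $\varphi$ are obtained by continuing horizontally from infinity on the first sheet. There we take $\log y=N\log x+o(1)$, with $\arg(x/\hbar)\to0$ on the right and $\arg(x/\hbar)\to\pi$ on the left. On $I_j$, the two values of $\log y$ add up to $2\pi i\ell_j$ for an integer $\ell_j$. Take a horizontal line through the interior of $I_j$, oriented to the right, and let $B'_j$ be its lift starting on the first sheet. We set $B_j=B'_j-\ell_jA_j$, and define its period by dropping the terms linear in $x$ at both ends. The differences $B_{k+1}-B_k$ are closed cycles.

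A \emph{Motzkin path} is a sequence of integers $n_1,\dots,n_{N-1}$ with $|n_{k+1}-n_k|\le1$. It defines the cycles
\be
\gamma_k=B_{k+1}-B_k+(n_k+1)(A_{k+1}-A_k)\,,\qquad \gamma'_k=A_{k+1}-A_k-\gamma_k\,.
\ee
Suppose that at some transversal point
\be\label{chamber}
\im\big(e^{-i\theta}\Pi^{(0)}_{\gamma_k}\big)>0\,,\qquad \im\big(e^{-i\theta}\Pi^{(0)}_{\gamma'_k}\big)>0\,,\qquad k=1,\dots,N-1\,.
\ee
Transport the cycles over the universal cover of the space of smooth curves. The \emph{chamber} of this point is its connected component in the set of $(u,\theta)$ satisfying (\ref{chamber}). The definition involves only classical periods, and the other points of a chamber need not be transversal.

\section{The Higher Order Mathieu Equation and Exact WKB}\label{sec3}

This section proves the following statement.

\paragraph{The monodromy formula}
{\it Let $(u,\theta)$ lie in a chamber. Then all $\Pi_{A_j}$ and $\Pi_{B_j}$ are Borel summable in the direction $\theta$, locally uniformly in $u$. Put $Z_j=X_{A_j}$, $\xi_k=X_{\gamma_k}$ and $\eta_k=X_{\gamma'_k}$. For small $\hbar$ in a sector $S=\{|\arg\hbar-\theta|<\frac\pi2+\delta\}$ with some $\delta>0$,
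\be\label{main}
\det(z-M_A)=\big(K_ND_{N-1}K_{N-1}\cdots D_1K_1\big)_{11}\,,
\ee
where
\be
K_j=\begin{pmatrix}z-Z_j&1\\1&\kappa_j\end{pmatrix},\qquad
D_k=\begin{pmatrix}1&0\\0&-zZ_k\xi_k\end{pmatrix},
\ee
and $\kappa_j=1/z$, $0$, $-1/Z_j$ for $n_j-n_{j-1}=1$, $0$, $-1$ respectively.}

The entries $\kappa_1$ and $\kappa_N$ do not contribute. For a constant path, (\ref{main}) reduces to (\ref{flat}), and in particular
\be\label{trace}
\tr M_A=\sum_{j=1}^NZ_j+\sum_{k=1}^{N-1}Z_k\xi_k\,.
\ee
For $N=2$ this is (\ref{kpt}), with $Z_1=e^{a/\epsilon}$ and $\xi_1=e^{-2(a_D+(n+1)a)/\epsilon}$. Non-constant paths give further terms. For example, $N=3$ and $n_2=n_1-1$ add $Z_1\xi_1\xi_2$ to the trace.

\subsection{Floquet theory}\label{floq}

In this subsection, $u$ lies in an arbitrarily large ball, $\hbar$ is small, and $\arg\hbar$ lies in any bounded interval. Appendix \ref{appA} constructs entire solutions $Q_\pm$ of (\ref{bax}), holomorphic in $u$ and $\hbar$, which decay in the directions $\pm\hbar$. They are characterized by
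\be\label{norm}
Q_\pm(x)\sim x^{-N/2}e^{\mp N(x\log x-x)/\hbar}\,,\qquad x=x_0\pm l\hbar\,,\quad l\to\infty\,,
\ee
with $\arg(x/\hbar)\to0$ and $\pi$ respectively. In particular, with $z=e^{2\pi ix/\hbar}$,
\be\label{rot}
Q_+(x;e^{i\pi}\hbar)=Q_-(x;\hbar)\,,\qquad Q_-(x;e^{i\pi}\hbar)=(-z)^{-N}Q_+(x;\hbar)\,.
\ee

The appendix also proves the following estimate. Let $\varphi_L$ be (\ref{phi}) with $\lambda$ truncated after $\hbar^L$, where $L\ge2$. Suppose that the half-line $x\pm\hbar\,\mathbb R_{\ge0}$ keeps a fixed distance from the branch points, and that $y$, continued along it from infinity, satisfies $|y|\ge1-O(|\hbar|)$. If $d$ is the distance of the half-line from the origin, then uniformly
\be\label{est}
Q_\pm(x)=\varphi_L(x,\mp\hbar)\Big(1+O\Big(\frac{|\hbar|^{L-1}}{1+d}\Big)\Big)\,.
\ee

\paragraph{The Floquet data}
The Casoratian $W=Q_+(x)Q_-(x+\hbar)-Q_+(x+\hbar)Q_-(x)$ is entire and $\hbar$-periodic, hence a function of $z$. For a large fixed $R$, both estimates (\ref{est}) hold when $|\im(x/\hbar)|>R/|\hbar|$. Above this strip the right and left branches agree, and below it $\log y$ differs by $2\pi iN$. By (\ref{cas}), $W\approx1$ above and $W\approx(-z)^N$ below. The relative errors are uniformly small and vanish as $|\im(x/\hbar)|\to\infty$. Hence $W$ is a polynomial of degree $N$ in $z$, its roots have product one, and its zeros in $x$ lie in the strip.

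If $W$ vanishes at $x=\sigma_j$, then
\be
Q_+=\zeta_j\,Q_-\quad\text{on }\sigma_j+\hbar\mathbb Z\,,\qquad\zeta_j\ne0\,.
\ee
This sequence decays faster than exponentially at both ends. Thus $\sum_{x\in\sigma_j+\hbar\mathbb Z}Q_+(x)e^{ixq/\hbar}$ solves (\ref{ode}) and has multiplier $e^{2\pi i\sigma_j/\hbar}$. We will see in subsection \ref{wkb} that the roots of $W$ are distinct for some parameters, and hence for a dense set. It follows that $W=(-1)^N\chi(z)$ everywhere. Likewise, we derive the identities below for distinct $z_j$ and extend them by continuity.

\paragraph{The moments}
For $n\in\mathbb Z$, define
\be\label{mom}
c_n=\sum_j\frac{\zeta_jz_j^{n+N-1}}{\chi'(z_j)}=\frac1\hbar\oint\frac{Q_+(x)}{Q_-(x)}\,\frac{z^{n+N}}{\chi(z)}\,dx\,.
\ee
The contour is a rectangle of width one in the $x/\hbar$-plane which spans the strip. We place it at bounded $|x|$ in the half-plane $\re(x/\hbar)<-R/|\hbar|$, where $Q_-$ has no zeros by (\ref{est}). Its position is immaterial, since shifting $x$ by $\hbar$ changes $Q_+/Q_-$ by a holomorphic multiple of $W$. So $c_n$ is holomorphic in $(u,\hbar)$, even where roots collide.

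We can keep the sides at distance at least $1/2N$ from the zeros in the $x/\hbar$-plane, and then $z^N/\chi$ is bounded on the contour. The factors $z^n$ and $1/Q_-$ are $O(e^{C/|\hbar|})$. So is $Q_+$, which we obtain from its values at $\re(x/\hbar)>R/|\hbar|$ by $O(1/|\hbar|)$ steps of (\ref{bax}) with bounded coefficients. For each $n$, therefore,
\be\label{growth}
c_n=O(e^{C/|\hbar|})\quad\text{in every direction of }\hbar\,.
\ee

\subsection{Toeplitz determinants}\label{alg}

Let $\tau_{k,n}=\det(c_{n+i-j})_{i,j=1}^k$ and $\tau_{0,n}=1$. The Cauchy-Binet formula gives a sum over subsets $J\subset\{1,\dots,N\}$,
\be\label{tau}
\tau_{k,n}=\sum_{|J|=k}\ \prod_{i\in J}\zeta_iz_i^n\prod_{i\in J,\,j\notin J}\frac1{1-z_j/z_i}\,.
\ee
By (\ref{rot}), the rotation $\hbar\to e^{i\pi}\hbar$ sends $(z_j,\zeta_j)$ to $(1/z_j,(-z_j)^N/\zeta_j)$. Using $\prod z_j=1$, we find
\be\label{taustar}
\tau^*_{k,n}(\hbar):=(-1)^k\tau_{k,n}(e^{i\pi}\hbar)=\sum_{|J|=k}\ \prod_{i\in J}\frac1{\zeta_iz_i^n}\prod_{i\in J,\,j\notin J}\frac1{1-z_j/z_i}\,.
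\ee

Fix a Motzkin path and put $n_N=n_{N-1}$. Call $(k,n)$ \emph{admissible} if $1\le k\le N$ and $n\in\{n_k,n_k+1\}$. For now, we define $Z_j$, $C_j$, $\xi_k$ and $\eta_k$ as Laurent monomials in the admissible determinants, through
\be\label{coords}
\tau_{k,n}=\prod_{j\le k}C_jZ_j^n\,,\qquad T_k=\frac{Z_{k+1}}{Z_k}=\xi_k\eta_k\,,\qquad \xi_k=-\frac{C_{k+1}}{C_k}\,T_k^{n_k+1}\,.
\ee
Subsection \ref{beyond} will identify them with Voros multipliers.

\paragraph{The characteristic polynomial}
With these definitions, (\ref{main}) is an algebraic identity. Consider first a constant path $n_k=n$, and generic $z_j,\zeta_j$. Let ${\cal L}$ be the linear functional ${\cal L}(z^m)=c_m$. Let $p_k$ be the monic polynomial of degree $k$ with ${\cal L}(z^{n-j}p_k)=0$ for $0\le j<k$. By (\ref{mom}), $p_N=\chi$. Cramer's rule gives
\be
p_k(0)=(-1)^k\frac{\tau_{k,n+1}}{\tau_{k,n}}\,,\qquad {\cal L}(z^{n-k}p_k)=\frac{\tau_{k+1,n}}{\tau_{k,n}}\,.
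\ee
The polynomial $p_{k+1}-(z-Z_{k+1})p_k$ has degree at most $k$, vanishes at zero, and is orthogonal to $z^{n-j}$ for $1\le j<k$. It is therefore a multiple of $zp_{k-1}$. Pairing with $z^{n-k}$ shows that the multiple is $Z_{k+1}\tau_{k+1,n}\tau_{k-1,n}/\tau_{k,n}^2=-Z_k\xi_k$. This proves (\ref{flat}). Appendix \ref{appB} deduces (\ref{main}) for every Motzkin path.

\paragraph{The dominant term}
Let $\tilde T_l,\tilde\xi_l,\tilde\eta_l$ be defined as in (\ref{coords}), with $(z_j,\zeta_j)$ in place of $(Z_j,C_j)$. For $|J|=k$, put $d_l=\min(k,l)-|J\cap\{1,\dots,l\}|\ge0$. The number of pairs $j\le l<i$ with $i\in J$ and $j\notin J$ is $d_l(d_l+|k-l|)$. Divide the term $J$ of (\ref{tau}) or (\ref{taustar}) by the term $\{1,\dots,k\}$. Up to a function of $\tilde T$ regular at zero, the quotients are respectively
\be
\prod_l\Big(\tilde\xi_l\,\tilde T_l^{\,n-n_l-1+d_l+|k-l|}\Big)^{d_l}\,,\qquad
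\prod_l\Big(\tilde\eta_l\,\tilde T_l^{\,n_l-n+d_l+|k-l|}\Big)^{d_l}\,.
\ee
The Motzkin condition gives $|n_k-n_l|\le|k-l|$. For admissible $(k,n)$, the exponents of $\tilde T_l$ are therefore non-negative whenever $d_l\ge1$. Hence
\be\label{dom}
\tau_{k,n}=(1+\dots)\prod_{j\le k}\zeta_jz_j^n\,,\qquad \tau^*_{k,n}=(1+\dots)\prod_{j\le k}(\zeta_jz_j^n)^{-1}\,,
\ee
where the dots are rational functions of $(\tilde\xi,\tilde\eta)$, regular and vanishing at the origin. In particular, $(\tilde\xi,\tilde\eta)\mapsto(\xi,\eta)$ is biholomorphic near the origin and fixes it.

\paragraph{The reflection identity}
For admissible $(k,n)$, we claim that
\be\label{refl}
\tau_{k,n}\,\tau^*_{k,n}=F_{k,n}(\xi,\eta)\,,
\ee
where $F_{k,n}$ is a rational function with constant coefficients, regular and equal to one at the origin.

Passing to complements in (\ref{taustar}) gives $\tau^*_{k,n}=\pm\tau_{N-k,n-N}/\tau_{N,0}$. By the recursion (\ref{dj}), every determinant is a rational function of the $Z_j$ and $C_j$, and so is the product $\tau_{k,n}\tau^*_{k,n}$. This product is invariant under a common rescaling of the $\zeta_j$, and under multiplication of all $z_j$ by an $N$-th root of unity. These operations act in the same way on the $C_j$ and $Z_j$. The product is thus rational in the ratios $C_{l+1}/C_l$ and $Z_{l+1}/Z_l$, that is, in $(\xi,\eta)$. Its regularity and its value at the origin follow from (\ref{dom}).

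\subsection{WKB analysis at a transversal point}\label{wkb}

Let $(u,\theta)$ be transversal and let $\hbar\to0$ on the test ray. We write $f\simeq e^{\Pi/\hbar}$ if a logarithm of $f$ has the asymptotic expansion $\Pi/\hbar$ to all orders, uniformly for nearby $(u,\theta)$.

\paragraph{The multipliers}
On a horizontal line between $I_k$ and $I_{k+1}$, both estimates (\ref{est}) hold. There the left branch is obtained from the right one by a counterclockwise circuit around $I_{k+1},\dots,I_N$. A circuit around $I_j$ multiplies $\varphi(x,\hbar)$ by $-ze^{-\Pi_{A_j}/\hbar}$. On this line, (\ref{cas}) therefore gives
\be
(-z)^{k-N}\,W\simeq\prod_{j>k}e^{-\Pi_{A_j}/\hbar}=\prod_{j\le k}e^{\Pi_{A_j}/\hbar}\,.
\ee
The average of the left side over a period is the $k$-th elementary symmetric function of the roots of $W$. The heights of the $a_j$ increase with $j$, so each $e^{\Pi_{A_{j+1}}/\hbar}$ is exponentially smaller than the preceding one. By Rouch\'e's theorem, the roots are distinct and
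\be\label{zas}
z_j\simeq e^{\Pi_{A_j}/\hbar}\,.
\ee

\paragraph{The connection coefficients}
By (\ref{zas}), the lattice $\sigma_j+\hbar\mathbb Z$ lies at the height of $a_j$, up to $O(\hbar)$. By (\ref{aj}), it contains a point $x$ within $O(\hbar)$ of an interior point of $I_j$. Both half-lines from $x$ satisfy the hypotheses of (\ref{est}). So $\zeta_j$ is given, to all orders, by the right branch of $\varphi(x,-\hbar)$ divided by the left branch of $\varphi(x,\hbar)$.

The two values of $y$ are reciprocal. By (\ref{iota}), the two integrals of $\lambda$ combine into $\Pi_{B'_j}$. The terms $x\log y$ contribute $z_j^{-\ell_j}$. Just above $I_j$, the left branch of $(y-y^{-1})^{-1/2}$ is $(-1)^{N-j}$ times the right one. At the upper end of $I_j$, this function has a branch point of exponent $-1/4$, so passing around that end from right to left multiplies it by $-i$. Using (\ref{zas}), we obtain
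\be
\zeta_j\simeq i(-1)^{N-j}e^{\Pi_{B_j}/\hbar}\,.
\ee

The inequalities (\ref{chamber}) now say that all $\tilde\xi_k$ and $\tilde\eta_k$ are exponentially small. If they hold, (\ref{dom}) gives, for admissible $(k,n)$,
\be\label{tauas}
\tau_{k,n}\simeq\prod_{j\le k}i(-1)^{N-j}\,e^{(\Pi_{B_j}+n\Pi_{A_j})/\hbar}\,.
\ee

\subsection{Beyond perturbation theory}\label{beyond}

\subsubsection{From one point to the whole chamber}

We show that (\ref{tauas}) holds on the test ray throughout the chamber. Allow $\theta$ in (\ref{ray}) to be complex. Its imaginary part only rescales $r$, and the chamber becomes a connected complex manifold on which all coefficients of the periods are holomorphic.

Call a point \emph{good} if (\ref{tauas}) holds near it for all admissible $(k,n)$. The good points form a non-empty open set. It suffices to prove that a coordinate ball ${\cal B}$, with good centre and with closure inside the chamber, consists of good points. Suppose instead that the largest concentric good ball has a radius $\rho$ smaller than that of ${\cal B}$.

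Let $c>0$ be the minimum over $\overline{\cal B}$ of the left sides of (\ref{chamber}), and put $\Theta=\tau_{k,n}\tau^*_{k,n}-1$. On every ball of radius less than $\rho$, the $\xi_l$ and $\eta_l$ are $O(e^{-c/r})$. By (\ref{refl}), so is $\Theta$. On all of ${\cal B}$, (\ref{growth}) gives $\Theta=O(e^{C/r})$. By Hadamard's three circles theorem, the logarithm of $\sup|\Theta|$ over a ball is convex in the logarithm of the radius. Since $c$ does not depend on the inner radius, we may take that radius close to $\rho$. We conclude that $\Theta\to0$ uniformly on a ball of some radius $\rho'>\rho$.

On that ball and for small $r$, $\tau_{k,n}$ has no zeros, and $1/\tau_{k,n}=\tau^*_{k,n}/(1+\Theta)=O(e^{C/r})$. Choose $\log\tau_{k,n}$ to match (\ref{tauas}) at the centre. By the Borel-Carath\'eodory inequality, $\hbar\log\tau_{k,n}$ is bounded on each smaller ball as $r\to0$. Subtract from it the expansion (\ref{tauas}) through order $\hbar^L$. The difference is still bounded, and it is $O(r^L)$ near the centre. A second use of the three circles theorem makes it $O(r^{\beta L})$ on the ball of radius $(\rho+\rho')/2$, with $\beta>0$ independent of $L$. As $L$ is arbitrary, this ball is good, contrary to the choice of $\rho$.

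\subsubsection{Borel summation}\label{borel}

We use two classical theorems, valid for functions with values in a Banach space \cite{Bal}. The Ramis-Sibuya theorem concerns bounded holomorphic functions on finitely many sectors which cover a punctured disc. If they differ by $O(e^{-c/|\hbar|})$ on the overlaps, they have a common Gevrey-1 expansion. Watson's theorem states that a function with a Gevrey-1 expansion in a sector of opening greater than $\pi$ is the Borel sum of that expansion along the bisector.

Fix a point of the chamber, with $\theta$ real, and an admissible $(k,n)$. Let $f(\hbar)$ be $\tau_{k,n}$ divided by the right side of (\ref{tauas}) with the periods replaced by their classical values. For small $\delta$, (\ref{tauas}) and (\ref{refl}) give
\be\label{ff}
f(\hbar)=1+O(\hbar)\,,\qquad f(\hbar)\,f(e^{i\pi}\hbar)=1+O(e^{-c/|\hbar|})
\ee
in the narrow sector $S_0=\{|\arg\hbar-\theta+\frac\pi2|\le\delta\}$.

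So $(f-1)/\hbar$ is bounded on $S_0$ and on $e^{i\pi}S_0$. The sector between them has opening $\pi-2\delta$, and there the function is $O(e^{C/|\hbar|})$ by (\ref{growth}). By the Phragm\'en-Lindel\"of principle, $f=1+O(\hbar)$ on all of $S$.

Now take $f(\hbar)$ on $S$ and $1/f(e^{-i\pi}\hbar)$ on $e^{i\pi}S$. These sectors cover a punctured disc. By (\ref{ff}), the two functions differ by exponentially small terms on both overlaps. The two theorems show that $f$ is the Borel sum of its expansion in the direction $\theta$, uniformly for nearby $u$. That expansion is the one given by (\ref{tauas}).

Taking ratios and logarithms, we find that all $\Pi_{A_j}$ and $\Pi_{B_j}$ are summable, and that the functions defined in (\ref{coords}) are
\be
Z_j=X_{A_j}\,,\qquad C_j=i(-1)^{N-j}X_{B_j}\,,\qquad\xi_k=X_{\gamma_k}\,,\qquad\eta_k=X_{\gamma'_k}\,.
\ee
Together with subsection \ref{alg}, this completes the proof of the monodromy formula.

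\subsubsection{Real branch points}

Suppose that $P$ is real and that the $2N$ branch points are real and distinct. Every $|\theta|<\pi/2$ is then transversal. The right and left branches of $\log y$ are complex conjugate on the real axis, so $\ell_j=0$. Put
\be
w_k=2\pi(a_{k+1}-a_k)>0\,,\qquad b_k=2\int\log|y|\,dx>0\,,
\ee
with the integral taken over the gap between $I_k$ and $I_{k+1}$. Integration by parts gives $\Pi^{(0)}_{B_{k+1}-B_k}=-b_k$, and (\ref{chamber}) becomes
\be
n_k<-\frac{b_k}{w_k}\tan\theta<n_k+1\,.
\ee
Small negative $\theta$ gives the constant path $n_k=0$, and small positive $\theta$ gives $n_k=-1$. More generally, the formula applies off a discrete set of directions whenever
\be
|\tan\theta|\,\Big|\frac{b_{k+1}}{w_{k+1}}-\frac{b_k}{w_k}\Big|\le1\,,\qquad k=1,\dots,N-2\,.
\ee
At weak coupling, with $\Lambda$ restored and $P$ fixed, $b_k/w_k=\frac N\pi\log\frac1\Lambda+O(1)$. The number of sectors covered thus grows without bound as $\Lambda\to0$. Between sectors whose paths differ in one entry, the Voros multipliers jump by (\ref{mut}), which extends the jump formula used in \cite{KPT} to $SU(N)$.

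\subsubsection{The origin of the Coulomb branch}

To reach strong coupling, we follow the Chebyshev family of Douglas and Shenker \cite{DS}, defined by $P_t(2t\cos\alpha)=2t^N\cos N\alpha$. The curve is smooth for $t^{2N}\ne1$, it has real branch points for $t>1$, and $P_0=x^N$. Substitute $x=-2t\cos\alpha$ and measure $\alpha$ from the centre of each arc or gap. The odd parts of the integrals drop out, leaving $w_k=w\sin\frac{\pi k}N$ and $b_k=b\sin\frac{\pi k}N$, with
\begin{align}
w&=8t\sin\frac\pi{2N}\int_0^\pi\cos\Big(\frac1N\arcsin\frac{\cos q}{t^N}\Big)dq\,,\\
b&=4t\int_{-\alpha_0}^{\alpha_0}\mathrm{arccosh}(t^N\cos N\alpha)\cos\alpha\,d\alpha\,,\qquad t^N\cos N\alpha_0=1\,.
\end{align}
For $n_k=0$, all of (\ref{chamber}) reduces to the condition that the two numbers $b$ and $iw-b$ lie in the half-plane $\im(e^{-i\theta}\,\cdot\,)>0$.

Move $t$ along the real axis from $t>1$ to $0$, passing above $t=1$ on a small semicircle. On the real segments, the arcsine has real part in $[-\frac\pi2,\frac\pi2]$, so $\re w>0$. There $b$ is real and non-zero, since for $t<1$ both $\alpha_0$ and the arccosh are imaginary. On the semicircle, $b\approx4\pi(t-1)$, while $iw-b$ is close to the positive imaginary axis. Finally, as $t\to0$,
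\be
b\to-v\,,\qquad iw-b\to ve^{i\pi/N}\,,\qquad v=2\int_0^\pi|2\cos q|^{1/N}dq\,.
\ee
The two numbers thus never vanish or point in opposite directions, and $\theta$ can be varied continuously so as to stay in the chamber. The chamber therefore contains $u=0$ with $0<\theta<\pi/N$.

At $u=0$, the symmetry $(x,y,\hbar)\mapsto(e^{i\pi/N}x,-y,e^{i\pi/N}\hbar)$ preserves $\lambda/\hbar$ and $\chi$. Hence \emph{for every $N$, the closed quantum periods at the origin are Borel summable in every direction $\theta\notin\frac\pi N\mathbb Z$}, and (\ref{flat}) holds for the rotated cycles. For each such $\theta$, the same is true in a neighbourhood of the origin.

As a check, the classical periods in the terms $Z_1,Z_1\xi_1,\dots,Z_{N-1}\xi_{N-1},Z_N$ of (\ref{trace}) at $u=0$ are
\be
-iv\cos\frac\pi{2N}\;e^{i\pi(2k+1)/2N}\,,\qquad k=0,\dots,N\,.
\ee
These are consecutive vertices of a regular $2N$-gon, in agreement with the invariance of $\tr M_A$ under $\hbar\to e^{i\pi/N}\hbar$.

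\section{Non-perturbative Effects in the Gauge Theory}\label{sec4}

We now solve for the moduli in terms of the exact exponents $\sigma_j$, near any point $(u,\theta)$ of a chamber.

\subsection{Summable functions}

Call a function of $\hbar$ and of some complex parameters \emph{summable} if it is bounded and holomorphic for small $\hbar\in S$, and has a bounded holomorphic partner on $e^{i\pi}S$ which differs from it by $O(e^{-c/|\hbar|})$ on the overlaps. All bounds are uniform in the parameters. By subsection \ref{borel}, such a function is the Borel sum of its expansion, and the resummed periods are of this kind.

After shrinking domains, the class is closed under composition and under differentiation and integration in the parameters. It is also closed under the implicit function theorem when the Jacobian is invertible at $\hbar=0$. Indeed, each operation can be performed on both partners, and it keeps their difference exponentially small.

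The matrix $\partial a_j/\partial u_m$, with $j<N$, is proportional to the $A$-period matrix of the holomorphic differentials $x^{N-m}dx/(y-y^{-1})$, and is therefore invertible. From now on, $a_j$ denotes the resummed period ${\cal S}_\theta\Pi_{A_j}/2\pi i$. The map $u\mapsto a$ has a summable inverse $u_{\rm pert}(a,\hbar)$ on the hyperplane $\sum a_j=0$. In these coordinates,
\be
T_k(a)=e^{2\pi i(a_{k+1}-a_k)/\hbar}\,,\qquad\xi_k(a)=e^{\Pi_k(a,\hbar)/\hbar}\,,
\ee
where $\Pi_k$, the resummed period of $\gamma_k$, is summable.

\subsection{Corrections to all orders}

\paragraph{The transseries for the moduli}
{\it There is a series
\be\label{trans}
U(\sigma,\xi,T,\hbar)=\sum_{{\bf m},{\bf n}\in\mathbb N^{N-1}}U_{{\bf m}{\bf n}}(\sigma,\hbar)\,\xi^{\bf m}T^{\bf n}
\ee
with summable coefficients, which converges in a polydisc $|\xi_k|,|T_k|<\rho$ independent of $\hbar$ and has the following property. For small $\hbar\in S$ such that $\xi(\sigma)$ and $T(\sigma)$ lie in the polydisc, equation (\ref{ode}) with $u=U(\sigma,\xi(\sigma),T(\sigma),\hbar)$ has exactly the multipliers $e^{2\pi i\sigma_j/\hbar}$. The series begins with
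\be\label{first}
U=u_{\rm pert}(\sigma,\hbar)-\frac\hbar{2\pi i}\sum_{k=1}^{N-1}\frac{\xi_k}{1-T_k}\,(\partial_{\sigma_k}-\partial_{\sigma_{k+1}})\,u_{\rm pert}(\sigma,\hbar)+O(\xi^2)\,.
\ee}

The smallness condition always holds in a sector around the test ray. For real branch points and $n_k=0$, it holds along every ray with $-\pi/2\le\arg\hbar<0$.

To prove the statement, we first solve for the roots of (\ref{main}). This polynomial is homogeneous of degree $N$ in $(z,Z)$. It is affine in each $Z_j$, as one sees from the product $D_jK_j$. Its coefficient of $z^{N-k}$ is therefore $(-1)^kZ_1\cdots Z_k$ times a polynomial in $(\xi,T)$ with constant term one.

Put $z=Z_je^g$ and divide by $Z_1\cdots Z_{j-1}Z_j^{N-j+1}$. The result is a polynomial in $e^g$, $\xi$ and $T$, equal to $\pm e^{(N-j)g}(e^g-1)$ at $\xi=T=0$. Hence
\be
z_j=Z_j\,e^{G_j(\xi,T)}\,,
\ee
where $G_j$ is holomorphic near the origin, $G_j(0,T)=0$ and $\sum_jG_j=0$. To first order in $\xi$, only the terms $-zZ_k\xi_k\prod_{j\ne k,k+1}(z-Z_j)$ correct $\prod_j(z-Z_j)$. With $\xi_0=\xi_N=0$, this gives
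\be\label{G}
G_j=\frac{\xi_j}{1-T_j}-\frac{\xi_{j-1}}{1-T_{j-1}}+O(\xi^2)\,.
\ee

Next write $a=\sigma-\hbar g/2\pi i$, with $\sum g_j=0$. The multipliers are $e^{2\pi i\sigma_j/\hbar}$ provided that
\be\label{fix}
g=G\big(\xi_k(\sigma)\,e^{\Delta_k},\ T_k(\sigma)\,e^{g_k-g_{k+1}}\big)\,,
\ee
where
\be
\Delta_k=-\frac1{2\pi i}\int_0^1 g\cdot\partial_a\Pi_k\Big(\sigma-\frac{s\hbar g}{2\pi i},\hbar\Big)ds
\ee
is summable. Regard $\xi_k(\sigma)$ and $T_k(\sigma)$ as independent variables. Equation (\ref{fix}) then involves only summable functions, and at $\xi=0$ it reads $g=0$, with unit Jacobian. It thus has a summable solution $g(\sigma,\xi,T,\hbar)$ on a fixed polydisc. The function $U=u_{\rm pert}(\sigma-\hbar g/2\pi i,\hbar)$ is summable, and by Cauchy's formula so are its Taylor coefficients. Equation (\ref{G}) gives (\ref{first}), which completes the proof.

\paragraph{The free energy}
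By (\ref{matone}), the component $u_2$ of (\ref{trans}) is the exact $\Lambda$-derivative of the free energy. To display the first correction to ${\cal F}$ itself, we integrate term by term, as in \cite{KPT}. The classical Matone relation \cite{Mat} implies $\Lambda^{2N}\partial_{\Lambda^{2N}}\Pi_k=(\partial_{a_k}-\partial_{a_{k+1}})u_2$ at $\hbar=0$. Therefore
\be
{\cal F}={\cal F}_{\rm pert}+\frac{i\hbar^2}{2\pi}\sum_{k=1}^{N-1}\frac{\xi_k(\sigma)}{1-e^{2\pi i(\sigma_{k+1}-\sigma_k)/\hbar}}\,\big(1+O(\hbar)\big)+O(\xi^2)\,.
\ee
Each simple root contributes a tower of dyons. For $N=2$ and $n_1=0$, the first member of the tower is the correction found in \cite{KPT}, with the same coefficient. In the notation of that paper, (\ref{fix}) gives $g_1=\xi+\xi T+(\frac32+2a_D')\xi^2+\dots$, which also agrees with the three terms computed there.

\section{Conclusions and Open Problems}\label{sec5}

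For every $N$, we have identified the Borel sums of the quantum periods of pure $SU(N)$ theory with logarithms of ratios of Toeplitz determinants, in chambers that extend from weak coupling to the origin. This determines the Floquet multipliers exactly, and it expresses the moduli as convergent transseries with summable coefficients.

We do not claim that these chambers exhaust the pairs $(u,\theta)$. For $N\ge3$, the theory has regions with wild BPS spectra \cite{Wild}, where dense sets of singular directions are expected. It would be interesting to treat the clusters that do not come from Motzkin paths. The argument of subsection \ref{beyond} needs only a growth bound, a reflection identity and the asymptotics at one point, so it may extend to them and to theories with matter. Our results concern small $\hbar$ and $\epsilon_2=0$. We have not addressed finite $\epsilon_2$.

\appendix

\section{The WKB Estimate}\label{appA}

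We prove (\ref{est}) by a discrete Liouville-Green argument. It suffices to treat $Q_-$, as $Q_+$ follows by reversing $\hbar$. Write $\varphi=\varphi_L(\cdot,\hbar)$ and
\be
{\cal E}(x)=\frac{\varphi(x+\hbar)+\varphi(x-\hbar)}{\varphi(x)}-P(x)\,.
\ee
By construction, ${\cal E}=O(\hbar^{L+1})$ at bounded $x$ away from the branch points. At large $x$, ${\cal E}/y$ is holomorphic in $1/x$ and $\hbar/x$. Along the half-line, therefore,
\be
|{\cal E}(x)|\le C\,|y|\,|\hbar|^{L+1}(1+|x|)^{-L-1}\,.
\ee

Let a subscript $l$ denote evaluation at $x_l=x-l\hbar$. For $Q=\varphi f$, equation (\ref{bax}) reads
\be
\varphi_l\varphi_{l-1}(f_{l-1}-f_l)-\varphi_{l+1}\varphi_l(f_l-f_{l+1})=-{\cal E}_l\varphi_l^2f_l\,.
\ee
It is satisfied by a bounded solution of
\be\label{volt}
f_p=1-\sum_{l>p}{\cal E}_lf_l\sum_{m=p+1}^{l}\frac{\varphi_l^2}{\varphi_m\varphi_{m-1}}\,.
\ee
We have $|\varphi_l/\varphi_{l-1}|=|y_l|^{-1}(1+O(\hbar))$. This ratio is always at most $1+O(|\hbar|)$, and it is at most $1/2$ for all but $O(1/|\hbar|)$ values of $l$. The inner sum in (\ref{volt}) is hence bounded by $C/|\hbar y_l|$. The operator in (\ref{volt}), acting on bounded sequences, has norm at most
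\be
C|\hbar|^L\sum_l(1+|x_l|)^{-L-1}\le C'\,\frac{|\hbar|^{L-1}}{1+d}\,.
\ee
For small $\hbar$, iteration converges and gives (\ref{est}), with $f_l\to1$ as $l\to\infty$.

Two solutions with the asymptotics (\ref{norm}) have a constant Casoratian which tends to zero, so they coincide. In particular, the solution does not depend on $L$. In the half-plane $\re(x/\hbar)<-R/|\hbar|$, the iteration converges uniformly, and the solution is holomorphic in $x$, $u$ and $\hbar$. Equation (\ref{bax}) extends it to an entire function of $x$.

\section{Changing the Motzkin Path}\label{appB}

The Desnanot-Jacobi identity for Toeplitz determinants is the $Q$-system
\be\label{dj}
\tau_{k,n+1}\tau_{k,n-1}=\tau_{k,n}^2-\tau_{k+1,n}\tau_{k-1,n}\,.
\ee
Lowering a maximal entry of a Motzkin path gives another Motzkin path. Every path is thus reached from a constant one by moves that raise one entry $n_k=n$ to $n+1$ while its neighbours lie in $\{n,n+1\}$. We show that such a move preserves the right side of (\ref{main}).

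Let $E_j=Z_j\xi_j$, $s_j=n_j-n_{j-1}$ and $\mu=1+\xi_k$. Before the move, $s_k\in\{0,-1\}$ and $s_{k+1}\in\{0,1\}$. If $k=1$ or $k=N-1$, the undefined step may be given either value. Equation (\ref{dj}) gives $\tau_{k,n+2}\tau_{k,n}=\mu\,\tau_{k,n+1}^2$. Denoting the new variables by primes, we find
\be\label{mut}
Z'_k=\mu Z_k\,,\qquad Z'_{k+1}=Z_{k+1}/\mu\,,\qquad C'_j(Z'_j)^{n+1}=C_jZ_j^{n+1}\quad\text{for all }j\,,
\ee
with the other $Z_j$ unchanged. It follows that
\be
E'_k=Z'_{k+1}\xi_k\,,\qquad E'_{k-1}=\mu^{-s_k}E_{k-1}\,,\qquad E'_{k+1}=\mu^{s_{k+1}-1}E_{k+1}\,.
\ee
With $H=K_{k+1}D_kK_k$, it is therefore enough to check that
\be\label{H}
H=\mathrm{diag}(1,\mu^{s_{k+1}-1})\;H'\;\mathrm{diag}(1,\mu^{-s_k})\,.
\ee

We have $Z'_k=Z_k+E_k$ and $Z'_{k+1}+E'_k=Z_{k+1}$. So the entry
\be
H_{11}=z^2-(Z_k+Z_{k+1}+E_k)z+Z_kZ_{k+1}
\ee
is unchanged. The off-diagonal entries are $H_{12}=z-Z_{k+1}-zE_k\kappa_k$ and $H_{21}=z-Z_k-zE_k\kappa_{k+1}$. Since $s'_k=s_k+1$ and $s'_{k+1}=s_{k+1}-1$, they satisfy
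\be
\begin{array}{ll}
s_k=0: & H_{12}=z-Z_{k+1}=H'_{12}\,,\\
s_k=-1: & H_{12}=\mu z-Z_{k+1}=\mu H'_{12}\,,\\
s_{k+1}=1: & H_{21}=z-\mu Z_k=H'_{21}\,,\\
s_{k+1}=0: & H_{21}=z-Z_k=H'_{21}/\mu\,.
\end{array}
\ee
Finally, $\det K_j=-(Z_j/z)^{s_j}$ gives $\det H'=\mu^{s_k-s_{k+1}+1}\det H$. The two sides of (\ref{H}) thus agree in three entries and in the determinant. As $H_{11}$ is not identically zero, they are equal.

\end{document}
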